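\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The sinh-model, loop equations, and complete large $N$ expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partition function of the sinh-model has a complete large $N$ expansion for every $\beta>0$ and every fixed confining potential with a power expansion of degree $q>2$ at infinity. For these potentials this solves a problem left open by Borot, Guionnet and Kozlowski. For their rescaled model, known up to $o(1)$ when the scaling exponent satisfies $\alpha<1/6$, we obtain all orders for every $0<\alpha<1$.
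\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
In \cite{BIPZ}, Br\'ezin, Itzykson, Parisi and Zuber studied matrix integrals through their expansion in $1/N$. The existence of this expansion was proved in \cite{APS,EM} for Hermitian matrices and in \cite{BG} for one-cut $\beta$-ensembles. It was extended in \cite{BGK15} to analytic interactions which do not depend on $N$. The coefficients are determined by loop equations, which in the Hermitian case are solved by the topological recursion \cite{EO,BEO}.

The quantum separation of variables \cite{Sk,Lu} leads to integrals of another kind:
\begin{equation}\label{eqn:sinh}
\fz_N[W]=\int_{\bR^N}\prod_{i<j}\Big(\sinh\pi\omega_1(y_i-y_j)\,\sinh\pi\omega_2(y_i-y_j)\Big)^{\beta}\prod_{i}e^{-W(y_i)}\,dy ,
\end{equation}
where $\omega_1,\omega_2,\beta>0$ and $W$ does not depend on $N$. This is the \emph{sinh-model}. For $\beta=1$, quadratic $W$ and rational $\omega_1/\omega_2$, it is also the Chern--Simons matrix model of a torus knot \cite{BEM}. In applications to integrable models one needs $\log\fz_N[W]$ at least up to $o(1)$. The results above do not apply, because the particles spread over a distance $L$ which grows with $N$, while the interaction varies on the scale $1$.

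The asymptotics of \eqref{eqn:sinh} are the subject of the monograph \cite{BGK16} by Borot, Guionnet and Kozlowski. They find the leading order of $\log\fz_N[W]$. For finer results they take $W(y)=NL\,V(y/L)$, where $L=N^\alpha$ and $V$ is smooth and strictly convex. When $0<\alpha<1/6$ they obtain the free energy explicitly up to $o(1)$, with the Gaussian normalization evaluated at $\beta=1$. Their proof inverts a truncated Wiener--Hopf operator by a Riemann--Hilbert analysis. The expansion of $\fz_N[W]$ itself is left open there. The later papers \cite{DGK,Wa} treat Lukyanov's integral, in which $\beta=1$ and $W$ grows exponentially. For potentials of power growth we know of no result beyond \cite{BGK16}.

There are two obstacles to passing from \cite{BGK16} to a fixed $W$ of degree $q$. The exponent is then $\alpha=1/(q-1)$, so that $W=y^4$ is already out of range. Moreover, the rescaled potential has vanishing curvature at the origin. Near that point the particles stay at distances of order one, and the loop equations have no small parameter. The aim of this paper is to remove both obstacles.

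\subsection{Statement of the main results}
Fix $\beta>0$. By a \emph{kernel} we mean an even function $w$ on $\bR\setminus\{0\}$ such that
\begin{enumerate}
\item $w(u)-2\beta\log|u|$ extends smoothly to $\bR$;
\item $w''(u)\le0$ for $u\neq0$;
\item $w''$ and all its derivatives decrease rapidly at infinity, and $\kappa:=w'(+\infty)>0$.
\end{enumerate}
We put $\fz_N[W]=\int_{\bR^N}\prod_{i<j}e^{w(y_i-y_j)}\prod_ie^{-W(y_i)}dy$. The sinh-model is the case $w(u)=\beta\log(\sinh\pi\omega_1u\,\sinh\pi\omega_2u)$, with $\kappa=\pi\beta(\omega_1+\omega_2)$. The symbol $\sim$ will mean that, for every $M$, all sufficiently long truncations of the series have error $O(N^{-M})$.

\begin{theorem}\label{thm:fixed}
Let $q>2$ and $W\in C^1(\bR)$. Assume that $W(y)=|y|^q\,t_\pm(1/|y|)$ for large $\pm y$, where $t_\pm$ are smooth near $0$ and $t_\pm(0)>0$. Put
\[
\alpha=\frac1{q-1},\qquad \Lambda=\{2+\alpha-k(1-\alpha)-l\alpha\ :\ k,l\in\mathbb Z_{\ge0}\}.
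\]
Then there are constants $C_{\log}$, $C_s$, $C^{(0)}$, $C^{(1)}$ such that
\[
\log\fz_N[W]\sim(\alpha+\beta-\alpha\beta)N\log N+C_{\log}\log N+C^{(N\bmod 2)}+\sum_{s\in\Lambda\setminus\{0\}}C_sN^s .
\]
The constants $C_{\log}$ and $C_s$ depend only on $w$, $q$ and the Taylor series of $t_\pm$ at $0$.
\end{theorem}

No convexity is assumed, so the theorem covers every confining polynomial of degree at least $4$. If $W$ and $\widetilde W$ have the same expansions at infinity, it shows that $\fz_N[\widetilde W]/\fz_N[W]$ converges along even $N$ and along odd $N$, faster than any power of $N$.

The proof goes through the rescaled model. We call $V$ \emph{admissible} if it is smooth and convex, and there are $a<b$ with $V'(a)=-\kappa$, $V'(b)=\kappa$ and $V''>0$ on $[a,b]$. Define
\[
Z_{N,L}[V]=\int_{\bR^N}\prod_{i<j}e^{w(L(\la_i-\la_j))}\prod_ie^{-NL\,V(\la_i)}\,d\la,\qquad g=\frac LN,\qquad \ep=\frac1L,
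\]
and let $\bE$ be the expectation for the corresponding probability measure.

\begin{theorem}\label{thm:linear}
Let $V$ be admissible, $f\in C_c^\infty(\bR)$ and $0<\theta<1/2$. Uniformly for $N^\theta\le L\le N^{1-\theta}$,
\[
\frac1N\,\bE\sum_if(\la_i)\sim\sum_{k,l\ge0}m_{k,l}(f)\,g^k\ep^l,\qquad
m_{k,l}(f)=\int_a^b\mathfrak b_{k,l}\,d\la+\mathfrak e^+_{k,l}(b)+\mathfrak e^-_{k,l}(a).
\]
Here $\mathfrak b_{k,l}$ and $\mathfrak e^\pm_{k,l}$ are finite linear combinations of $f,f',\dots$. Their coefficients are polynomials in $1/V'',V'',V''',\dots$ which depend only on $w$. In particular $\mathfrak b_{0,0}=fV''/2\kappa$ and $\mathfrak e^\pm_{0,0}=0$.
\end{theorem}

\begin{theorem}\label{thm:rescaled}
Let $V$ be admissible and $0<\theta<1/2$. Uniformly for $N^\theta\le L\le N^{1-\theta}$,
\[
\log Z_{N,L}[V]\sim\beta N\log\frac NL+\frac{3+\beta+\beta^{-1}}{12}\log N+\gamma\log L+\sum_{k,l\ge0}c_{k,l}[V]\,g^{k-2}L^{3-l},
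\]
where $\gamma$ depends only on $w$. For $l\ne k+1$ we have
\[
c_{k,l}[V]=\frac{m_{k,l}(\la V'-V)}{k+1-l}.
\]
\end{theorem}

The choice $L=N^\alpha$ gives the model of \cite{BGK16} to all orders, for every $0<\alpha<1$ and every $\beta>0$.

We follow \cite{APS,BG} in improving a rough bound by iterating the loop equations, and \cite{BGK16} in treating these equations as identities between distributions. The operator to be inverted is handled by a maximum principle, which needs nothing about the equilibrium density except that it is bounded. Convexity is used for related inversions in \cite{HS,GS}. Theorem \ref{thm:fixed} is then deduced from a correlation inequality, so the region near the origin never has to be analyzed.

\subsection{Future work}
\subsubsection{The constants}
Our coefficients are given by a recursion, whereas \cite{BGK16} expresses the first ones through Wiener--Hopf factors. We do not evaluate $C^{(0)}$ and $C^{(1)}$. We expect that $\gamma=(3-\beta-\beta^{-1})/12$, but we do not prove this.

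\subsubsection{Other rates of growth}
The case $q\le2$ and the case of exponentially growing $W$ correspond to $\alpha\ge1$ and to $L\asymp\log N$. They are not covered here.

\subsection{Overview of the paper}
In Section \ref{sec:gas}, we locate the particles by comparison arguments. In Section \ref{sec:loop}, we write the loop equations for the height function, invert the master operator, and expand around three local models. In Section \ref{sec:linear}, we match the local expansions and prove Theorem \ref{thm:linear}. In Section \ref{sec:rescaled}, we connect $Z_{N,L}[V]$ to Mehta's integral and prove Theorem \ref{thm:rescaled}. Finally, Section \ref{sec:fixed} contains the proof of Theorem \ref{thm:fixed}.

\section{The convex gas and its height function}\label{sec:gas}

\subsection{Conventions}
We call a smooth $V$ \emph{regular} if $\inf V''>0$ and all its derivatives of order at least $2$ are bounded. Until Section \ref{sec:fixed}, potentials are regular unless stated otherwise, and $1\le L\le N^{1-\theta}$. Thus $O(g^\infty)$ and $O(N^{-\infty})$ have the same meaning. Constants $c,C>0$ are independent of $N$ and $L$. They depend on $w$ and $V$ only through $V'(0)$ and the bounds in the hypotheses. All our estimates are therefore uniform over families for which these bounds are uniform. We write $\br{x}=(1+x^2)^{1/2}$.

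We use three functions attached to $w$:
\[
r(u)=w'(u)-\frac{2\beta}u,\qquad J(u)=w'(u)-\kappa\ \ (u>0),\qquad \widetilde J=w'-\kappa\sigma,\quad\text{where }\sigma=\tanh .
\]
The function $r$ is smooth and bounded with all its derivatives. The function $J$ is nonnegative and nonincreasing, and $uJ(u)$ is bounded and rapidly decreasing. The function $u\widetilde J(u)$ lies in the Schwartz space $\cS(\bR)$.

Put $x_i=L\la_i$ and $U(x)=L^2V(x/L)$, so that $c\le U''\le C$. Let $x_-=La$ and $x_+=Lb$, so that $U'(x_\pm)=\pm\kappa L$. The ordered particles $x_1<\dots<x_N$ have density proportional to $e^{-\cE/g}$, where
\[
\cE(x)=\sum_jU(x_j)-g\sum_{i<j}w(x_j-x_i).
\]
This function is strictly convex and tends to $+\infty$ at the walls and at infinity. Let $\xi$ be its minimum point.

\subsection{The ground state}
Let $z_1<\dots<z_n$ be the zeros of the $n$-th Hermite polynomial, multiplied by $\sqrt{2\beta g}$. They satisfy $g\sum_{i\ne j}2\beta/(z_j-z_i)=z_j$ and $z_j^2\le2\beta g(2n+1)$, see \cite[Chapter VI]{Sz}. If $y_1<\dots<y_n$ and $j$ maximizes $y_j-z_j$, a comparison term by term gives
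\begin{equation}\label{eqn:hermite}
g\sum_{i\ne j}\frac{2\beta}{y_j-y_i}\le z_j .
\end{equation}

\begin{lma}\label{lma:ground}
We have $\xi_{j+1}-\xi_j\ge cg$, and the numbers $e_j=U'(\xi_j)-\kappa g(2j-N-1)$ satisfy $|e_j|\le C$.
\end{lma}

\begin{proof}
Set $\xi_j=-\infty$ for $j<1$, $\xi_j=+\infty$ for $j>N$, and $J(\infty)=0$. The equation $\nabla\cE(\xi)=0$ reads
\[
e_j=g\sum_{d\ge1}\big(J(\xi_j-\xi_{j-d})-J(\xi_{j+d}-\xi_j)\big).
\]
As in \cite{GK}, we look at a smallest gap $\xi_{j+1}-\xi_j$. For all $d$,
\[
\xi_{j+1}-\xi_{j+1-d}\le\xi_j-\xi_{j-d},\qquad \xi_{j+1+d}-\xi_{j+1}\ge\xi_{j+d}-\xi_j .
\]
Hence $e_{j+1}\ge e_j$, that is, $U'(\xi_{j+1})-U'(\xi_j)\ge2\kappa g$. This proves the first claim. It follows that for every $k$
\begin{equation}\label{eqn:pressure}
0\le g\sum_{j>k}e_j=g^2\sum_{i\le k<j}J(\xi_j-\xi_i)\le g^2\sum_{d\ge1}d\,J(cgd)\le C .
\end{equation}

By reflection it suffices to bound $e_j$ from above. Let $n=\lfloor1/g\rfloor\le N$ and $j_0=N-n+1$. If $j\le j_0$ and $j\le i<j+n$, then $e_i\ge e_j-2\kappa$. Summing over $i$ and using \eqref{eqn:pressure}, we get $e_j\le C$.

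Now index $n$ Hermite points by $j_0,\dots,N$, and let $j\geq j_0$ maximize $\xi_j-z_j$. If $\xi_j\le\xi_{j_0}+1$, then $e_j\le e_{j_0}+C\le C$. Otherwise the indices $i<j_0$ contribute at most $g\sum_dJ(1+cgd)\le C$ to $e_j$. The indices $i\ge j_0$ contribute at most $z_j+\sup|r|+\kappa$, by \eqref{eqn:hermite}. So $e_j\le C$ in both cases. For every $i\ge j_0$ we have $\xi_i\le\xi_j+C$, and therefore $e_i\le C$.
\end{proof}

\subsection{Fluctuations around the ground state}
Let $\Delta=\max_j|x_j-\xi_j|$.

\begin{lma}\label{lma:rigid}
For every $m$ we have $\bE\Delta^m\le C_mg^{m/3}$. In particular, the event $\Delta>1$ has probability $O(N^{-\infty})$.
\end{lma}

\begin{proof}
Let $d_j=x_j-\xi_j$. Since $w'$ is nonincreasing on $(0,\infty)$, for $i<j$ we have
\[
(d_j^{2m-1}-d_i^{2m-1})\big(w'(\xi_j-\xi_i)-w'(x_j-x_i)\big)\ge0 .
\]
Together with $U''\ge c$ and $\nabla\cE(\xi)=0$, this gives $\sum_jd_j^{2m-1}\partial_j\cE(x)\ge c\sum_jd_j^{2m}$. The density vanishes on the walls and has an integrable gradient, so we may integrate by parts:
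\[
c\,\bE\sum_jd_j^{2m}\le(2m-1)\,g\,\bE\sum_jd_j^{2m-2}.
\]
Thus $\bE\Delta^{2m}\le C_mNg^m\le C_mg^{m-1/\theta}$. We take $m\ge3/\theta$ and apply H\"older's inequality.
\end{proof}

The empirical measure $\mu=g\sum_j\delta_{x_j}$ is the derivative of the \emph{height function}
\[
\bH(x)=\frac g2\sum_j\operatorname{sgn}(x-x_j).
\]
Let $H^*(x)$ be the average over $[x-g,x+g]$ of the height function of $\xi$. By Lemma \ref{lma:ground}, for any large enough constant $R$ the following hold.
\begin{itemize}
\item[(H1)] $H^*$ is nondecreasing and $C$-Lipschitz, and $|\bH-H^*|\le C(\Delta+g)$.
\item[(H2)] $|2\kappa H^*-U'|\le C$ on $[x_--R,x_++R]$.
\item[(H3)] $H^*(x)=\pm L/2$ for $\pm(x-x_\pm)\ge R$. The same holds for $\bH$ if $\Delta\le1$.
\end{itemize}

\subsection{Reduction to regular potentials}
Every admissible potential agrees with a regular one near $[a,b]$.

\begin{lma}\label{lma:regular}
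Let $V$ be admissible, and let $\widetilde V$ be regular and equal to $V$ on $[a-2\eta,b+2\eta]$. If $L\ge N^\theta$, then $Z_{N,L}[V]=Z_{N,L}[\widetilde V](1+O(N^{-\infty}))$, and the two laws differ by $O(N^{-\infty})$ in total variation.
\end{lma}

\begin{proof}
Let $Z(t)$ be the integral for $V$ restricted to $[a-t,b+t]^N$. By (H3) and Lemma \ref{lma:rigid}, both $Z(\eta)$ and $Z(2\eta)$ equal $Z_{N,L}[\widetilde V](1+O(N^{-\infty}))$. Marginals of log-concave functions are log-concave \cite{Pr}. Applied to the ordered particles, this shows that $\log Z(t)$ is concave. Hence $Z(N^2)=Z(2\eta)(1+O(N^{-\infty}))$.

We have $w(u)\le\kappa|u|+C$ and $V(\la)\ge(\kappa+c)|\la|-C$. So the integrand is at most $\exp(CN^2L-cNL\sum|\la_i|)$, and $Z(\infty)-Z(N^2)\le e^{-cN^3L}$. Restricting the $\la_i$ to intervals of length and mutual distance $c/N$ gives $Z(\eta)\ge e^{-CN^3}$. Both claims follow.
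\end{proof}

\section{Loop equations and the master operator}\label{sec:loop}

\subsection{Loop equations for the height function}
For $\psi\in\cS(\bR)$ define the symmetric function
\[
\cB\psi(x,y)=\partial_x\partial_y\big[(\psi(x)-\psi(y))\,w'(x-y)\big].
\]
Writing $w'=\widetilde J+\kappa\sigma$, we get
\[
\cB\psi=\partial_x\partial_y\big[(\psi(x)-\psi(y))\widetilde J(x-y)\big]-\kappa\,\partial_x\big[\psi(x)\sigma'(x-y)\big]-\kappa\,\partial_y\big[\psi(y)\sigma'(x-y)\big].
\]
So $\cB:\cS(\bR)\to\cS(\bR^2)$ is continuous. For a smooth $F$ with bounded derivatives and a nondecreasing $H$ of at most linear growth, put
\begin{align}
\cQ_F(H)(\psi)&=\br{H,(F\psi)'}+\tfrac12\br{H\otimes H,\cB\psi}\label{eqn:Q}\\
&=\int(\kappa\,\sigma'*H-F)\,\psi\,dH+\frac12\iint(\psi(x)-\psi(y))\widetilde J(x-y)\,dH(x)\,dH(y).\notag
\end{align}
The second line follows by integration by parts, and its last integrand equals $2\beta\psi'(x)$ on the diagonal. It shows that $\cQ$ is invariant under $(H,F)\mapsto(H+t,F+2\kappa t)$. It also shows that $\cQ_{vx}(vx/2\kappa)=0$ for every $v>0$.

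Since $\sigma'*\bH=\sigma*\mu$, we have
\begin{equation}\label{eqn:Qfinite}
\cQ_{U'}(\bH)(\psi)=-g\sum_j\psi(x_j)\,\partial_j\cE(x)+\beta g\,\mu(\psi').
\end{equation}
Let $X$ be a polynomial in finitely many variables $\br{\bH,\phi}$, $\phi\in\cS(\bR)$. Integration by parts gives the \emph{loop equations}
\begin{equation}\label{eqn:loop}
\bE\Big[X\big(\cQ_{U'}(\bH)(\psi)-g(1-\beta)\br{\bH,\psi''}\big)\Big]=-g^2\,\bE\sum_j\psi(x_j)\,\partial_jX .
\end{equation}
The right side is computed from $\sum_j\psi(x_j)\partial_j\br{\bH,\phi}=\br{\bH,(\psi\phi)'}$.

\subsection{Inversion of the master operator}
Define
\[
\cA(v,p,H)\psi(x)=v\psi(x)+p(x)\psi'(x)+\int\cB\psi(x,y)H(y)\,dy .
\]
For $p(x)=vx$, this is the transpose of the linearization of $\cQ_{vx}$ at $H$.

\begin{prop}\label{prop:inverse}
Let $c\le v\le C$. Let $p$ be smooth and nondecreasing with bounded derivatives, let $H$ be nondecreasing and Lipschitz, and assume that $p-2\kappa H$ is bounded. Then $\cA=\cA(v,p,H)$ is an automorphism of $\cS(\bR)$. The continuity estimates for $\cA^{-1}$ depend only on $w$ and on these bounds.
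\end{prop}

\begin{proof}
Let $\rho=H'$, so that $0\le\rho\le C$, and write $u=x-y$. Integration by parts in $y$ gives
\begin{equation}\label{eqn:A}
\cA\psi=v\psi+(p-\kappa\sigma'*H)\psi'-\int\Big(\partial_x\big[(\psi(x)-\psi(y))w'(u)\big]-\kappa\sigma(u)\psi'(x)\Big)\rho(y)\,dy .
\end{equation}
The function $p-\kappa\sigma'*H$ is bounded with all its derivatives. Fix $\ell\ge0$. Let $X^n$ be the space of $C^n$ functions whose derivatives of order at most $n$ are $o(|x|^{-\ell})$, with norm $\|\psi\|_n=\max_{j\le n}\sup\br{x}^\ell|\psi^{(j)}|$. Put $\|\psi\|_{-1}=0$, and $\cA_\nu=\cA-\nu\partial_x^2$ for $0\le\nu\le1$.

\emph{Step 1: the a priori estimate.} We claim that, uniformly in $\nu$,
\begin{equation}\label{eqn:apriori}
\|\psi\|_n\le C_{n,\ell}\|\cA_\nu\psi\|_n,\qquad\psi\in X^{n+2}.
\end{equation}
Let $\phi=\psi^{(n)}$ and $0<\tau<1$. We differentiate \eqref{eqn:A} $n$ times and then split the integral at $|u|=\tau$. For $|u|\le\tau$ we use $w'=2\beta/u+r$ and $(\psi(x)-\psi(y))/u=\int_0^1\psi'(y+su)ds$. The two terms $\pm n\kappa(\sigma'*\rho)\phi$ cancel. Up to an error bounded by $C_\tau\br{x}^{-\ell}\|\psi\|_{n-1}$, we find that $(\cA\psi)^{(n)}(x)$ equals
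\begin{equation}\label{eqn:An}
\begin{aligned}
&(v+np'(x))\phi(x)+b_\tau(x)\phi'(x)-2\beta\int_{|u|\le\tau}\int_0^1s^{n+1}\phi''(y+su)\,ds\,\rho(y)\,dy\\
&\quad-\int_{|u|\le\tau}\big[(n+1)r'(u)\phi(x)-r^{(n+1)}(u)\psi(y)\big]\rho(y)\,dy\\
&\quad-\int_{|u|>\tau}\big[(n+1)w''(u)\phi(x)-w^{(n+2)}(u)\psi(y)\big]\rho(y)\,dy ,
\end{aligned}
\end{equation}
where $|b_\tau|\le C_\tau$. If $n\ge1$, the terms containing $\psi(y)$ can be put into the error.

For $0<\eta<1$ let $\varpi(x)=\br{\eta x}^{-\ell}$. Then $|\varpi'|+|\varpi''|\le C\eta\varpi$ and $|\varpi(y)-\varpi(x)|\le C\eta\br{u}^{\ell+1}\varpi(x)$. Let $M=\sup|\phi|/\varpi$. Changing the sign of $\psi$ if necessary, we choose $x$ with $\phi(x)=M\varpi(x)$. The function $\widetilde\phi=\phi-M\varpi$ is nonpositive, and $\widetilde\phi(x)=\widetilde\phi'(x)=0$. Integrating by parts in $s$,
\[
u^2\int_0^1s^{n+1}\widetilde\phi''(y+su)\,ds=
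\begin{cases}\widetilde\phi(y),&n=0,\\ n(n+1)\int_0^1s^{n-1}\widetilde\phi(y+su)\,ds,&n\ge1,\end{cases}
\]
and this is nonpositive. Hence the first line of \eqref{eqn:An} is at least $(v-C_\tau\eta)M\varpi(x)$. Up to the error, the second line is at least $-C\tau M\varpi(x)$. Since $w''\le0$, the third line is nonnegative up to the error when $n\ge1$. When $n=0$, it is at least
\[
M\int_{|u|>\tau}|w''(u)|\,(\varpi(x)-\varpi(y))\rho(y)\,dy\ge-C_\tau\eta M\varpi(x).
\]
Finally $-\nu\phi''(x)\ge-C\eta M\varpi(x)$. Choosing first $\tau$ and then $\eta$ small, we get $vM/2\le C(\|\cA_\nu\psi\|_n+\|\psi\|_{n-1})$. Now \eqref{eqn:apriori} follows by induction on $n$.

\emph{Step 2: existence.} Fix $\nu>0$. By \eqref{eqn:An} and the density of $\cS(\bR)$, the operator $\cA$ maps $X^{n+2}$ to $X^n$, with $\|\cA\psi\|_n\le C\tau\|\psi\|_{n+2}+C_\tau\|\psi\|_{n+1}$ for every $\tau$. By interpolation of the middle derivative and \eqref{eqn:apriori}, we get $\|\psi\|_{n+2}\le C_\nu\|\cA_\nu\psi\|_n$. This holds uniformly for the data $(v,tp,tH)$, $0\le t\le1$. At $t=0$ the operator is $v-\nu\partial_x^2$, which is invertible. By the method of continuity \cite[Theorem 5.2]{GT}, $\cA_\nu:X^{n+2}\to X^n$ is invertible.

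For $f\in\cS(\bR)$, the solution of $\cA_\nu\psi_\nu=f$ is independent of $n$ and $\ell$, by uniqueness for $n=\ell=0$. By \eqref{eqn:apriori} the family $\psi_\nu$ is bounded in $\cS(\bR)$, hence relatively compact. A limit point as $\nu\to0$ solves $\cA\psi=f$. Injectivity and the estimates for $\cA^{-1}$ are the case $\nu=0$ of \eqref{eqn:apriori}.
\end{proof}

\subsection{Three local models}
To \emph{recenter at $x_0$} means to replace $\bH(x)$ by $\bH(x_0+x)-U'(x_0)/2\kappa$, to do the same with $H^*$, and to replace $U'(x)$ by $U'(x_0+x)-U'(x_0)=vx+P(x)$. Here
\begin{equation}\label{eqn:P}
v=V''(\ep x_0),\qquad P(x)=\sum_{1\le l<K}\ep^l\,V^{(l+2)}(\ep x_0)\frac{x^{l+1}}{(l+1)!}+O\big(\ep^K\br{x}^{K+1}\big),
\end{equation}
and the same bound holds for all derivatives of the remainder. The loop equations keep their form.

For tempered distributions, $T=O(\delta)$ means that $|\br{T,\cdot}|$ is at most $\delta$ times a continuous seminorm which is independent of $N$, $L$ and $x_0$. If $x_0\in[x_--R,x_++R]$, the recentered $H^*$ is $O(\br x)$. It differs by $O(g)$ from the height function of $\xi$. Hence \eqref{eqn:Qfinite} at the point $\xi$ gives
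\begin{equation}\label{eqn:Qstar}
\cQ_{vx+P}(H^*)=O(g).
\end{equation}

We use three choices of a center $x_0$, a small parameter $\delta$, a closed interval $I\ni0$ and a solution $H^0$ of $\cQ_{vx}(H^0)=0$.
\begin{itemize}
\item[(B)] (bulk) The point $x_0\in[x_-,x_+]$ is at distance $d\ge1$ from $\{x_-,x_+\}$. We take $\delta=g+\ep+1/d$, $I=\bR$ and $H^0=vx/2\kappa$.
\item[(E)] (edge) We take $x_0=x_+$, $\delta=g+\ep$, $I=(-\infty,R]$ and $H^0=vH^+$. To define $H^+$, take $V=\la^2/2$ and $L=\sqrt N$, and let $H^+$ be a locally uniform subsequential limit of the functions $H^*$ recentered at $x_+$. It exists by (H1) and (H3), and $\cQ_x(H^+)=0$ by \eqref{eqn:Qstar}. Note that $\cQ_{vx}(vH)=v^2\cQ_x(H)$.
\item[(F)] (finite interval) Here $V=\la^2/2$, so that $v=1$ and $P=0$. For each $L$ we fix a subsequential limit $H^L$ of $H^*$ as $N\to\infty$. We take any $x_0\in[x_--R,x_++R]$, and $\delta=g$. The interval $I$ is this interval translated by $-x_0$, and $H^0$ is $H^L$ recentered at $x_0$.
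\end{itemize}
In each case $H^0$ is nondecreasing, $C$-Lipschitz and locally constant off $I$, and $|2\kappa H^0-vx|\le C$ on $I$. By (H2), (H3) and $|P|\le C\delta x^2$, we also have:
\begin{itemize}
\item[(a)] $|2\kappa H^*-vx|\le C$ on $I'=I\cap[-\delta^{-1/2},\delta^{-1/2}]$;
\item[(b)] $H^*=H^0$ off $I$, and $\bH=H^0$ off $I$ if $\Delta\le1$.
\end{itemize}
For any closed interval $I$, let $p_I$ be a smooth nondecreasing function which equals $x$ on $I$ and is locally constant at distance at least $1$ from $I$. We choose it with derivatives bounded independently of $I$. Proposition \ref{prop:inverse} applies to $\cA_0:=\cA(v,vp_I,H^0)$.

\subsection{The recursion}
Let $\bD=\bH-H^0$ and $\sM_n=\bE[\bD^{\otimes n}]\in\cS'(\bR^n)$, with $\sM_0=1$.

\begin{prop}\label{prop:local}
In each of the three cases there are formal series $\widehat\sM_n=\sum_{k+l\ge n}g^k\ep^l\,\sM_n^{k,l}$, with uniformly bounded coefficients in $\cS'(\bR^n)$, such that for every $K$
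\[
\sM_n=\sum_{k+l<K}g^k\ep^l\,\sM_n^{k,l}+O(\delta^K).
\]
In cases {\rm(B)} and {\rm(E)}, $\sM_n^{k,l}$ is a polynomial in $1/V'',V'',\dots,V^{(l+2)}$, evaluated at $\ep x_0$, whose coefficients are fixed distributions. In case {\rm(F)} only $l=0$ occurs, and the coefficients depend only on $w$, $L$ and $x_0$.
\end{prop}

\begin{proof}
\emph{Step 1: a rough bound.} Let $D^*=H^*-H^0$ and $\overline H=(H^*+H^0)/2$. Since $\cQ$ is quadratic, \eqref{eqn:Qstar} gives
\[
\br{D^*,\cA(v,vx,\overline H)\psi}=\cQ_{vx}(H^*)(\psi)-\cQ_{vx}(H^0)(\psi)=O(\delta).
\]
Let $\widetilde H$ be equal to $\overline H$ on $I'$, extended continuously by constants. By (b), the functions $\overline H-\widetilde H$ and $(x-p_{I'})D^*$ vanish on $[-\delta^{-1/2},\delta^{-1/2}]$, and they are $O(\br{x}^2)$. So we may replace the operator by $\cA(v,vp_{I'},\widetilde H)$ at the cost of $O(\delta^\infty)$. By (a), Proposition \ref{prop:inverse} applies uniformly to the latter operator. Hence $D^*=O(\delta)$. By (H1), $\bD=O(\delta+\Delta)$, and Lemma \ref{lma:rigid} gives
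\begin{equation}\label{eqn:rough}
\sM_n=O(\delta^{n/3}).
\end{equation}

\emph{Step 2: a fixed point equation.} We have
\[
\cQ_{vx+P}(\bH)(\psi)=\br{\bD,\cA(v,vx,H^0)\psi}+\br{H^0+\bD,(P\psi)'}+\tfrac12\br{\bD\otimes\bD,\cB\psi}.
\]
By (b), the operator may be replaced by $\cA_0$ when $\Delta\le1$. We insert this into \eqref{eqn:loop} with $X=\prod_{i=2}^n\br{\bD,\phi_i}$. The resulting identity extends by continuity from products to all of $\cS(\bR^n)$. Given $\Phi\in\cS(\bR^n)$, let $\Psi=\cA_0^{-1}\Phi$, where $\cA_0^{-1}$, and below $\cB$, act on the first variable. We obtain
\begin{equation}\label{eqn:recursion}
\begin{aligned}
\br{\sM_n,\Phi}={}&-\tfrac12\br{\sM_{n+1},\cB\Psi}\\
&-\big\langle H^0\otimes\sM_{n-1}+\sM_n,\ \partial_1(P(x_1)\Psi)-g(1-\beta)\partial_1^2\Psi\big\rangle\\
&-g^2\sum_{i=2}^n\big\langle H^0\otimes\sM_{n-2}+\sM_{n-1},\ \partial_1(\Psi|_{x_i=x_1})\big\rangle+O(\delta^\infty).
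\end{aligned}
\end{equation}

\emph{Step 3: iteration.} Drop the error in \eqref{eqn:recursion} and replace $P$ by its series \eqref{eqn:P}. The right side becomes an affine map on sequences $(\sM_n)_{n\ge1}$ of formal series in $g,\ep$. Let $\sM^{(m)}$ be its $m$-th iterate, starting from zero. By induction, $\sM_n^{(m)}$ has order at least $n$.

Suppose that two inputs differ by $O(\delta^{(n+m)/3})$ in the $n$-th component, for all $n$. Then the three lines of \eqref{eqn:recursion} differ by
\[
O(\delta^{(n+1+m)/3}),\qquad O(\delta^{1+(n-1+m)/3}),\qquad O(\delta^{2+(n-2+m)/3}).
\]
So the outputs differ by $O(\delta^{(n+m+1)/3})$. The same count, applied to orders of formal series, shows that $\sM_n^{(m)}$ converges to a series $\widehat\sM_n$. Starting from \eqref{eqn:rough}, it shows that $\sM_n$ agrees with any long enough truncation of $\sM_n^{(m)}$ up to $O(\delta^{(n+m)/3})$. This proves the expansion. In cases (B) and (E), both $H^0$ and $\cA_0$ are $v$ times fixed objects, which gives the stated form of the coefficients.
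\end{proof}

\section{Expansion of linear statistics}\label{sec:linear}

\subsection{Matching the bulk with the edges}\label{sec:matching}
Assume that $L\ge N^\theta$. Let $f$ be smooth, with $f'$ of polynomial growth. Let $H^{\rm cl}$ be equal to $U'/2\kappa$ on $[x_-,x_+]$ and to $\pm L/2$ outside, and put $D=\bE\bH-H^{\rm cl}$. Fix a smooth $\vp$ supported in $[-1,1]$ with $\int\vp=1$. Then
\begin{equation}\label{eqn:Phi}
\frac1N\bE\sum_if(\la_i)=\frac1{2\kappa}\int_a^bfV''d\la-\ep^2\int\Phi(y)\,dy,
\end{equation}
where $\Phi(y)=\int\vp(x)f'(\ep y+\ep x)D(y+x)\,dx$. By (H3) and Lemma \ref{lma:rigid}, the points $y\notin[x_--R-1,x_++R+1]$ contribute $O(N^{-\infty})$.

In case (B) with center $y$, we have $D(y+x)=\sM_1(x)-P(x)/2\kappa$ for $|x|\le1$. Proposition \ref{prop:local} gives
\begin{equation}\label{eqn:bulk}
\Phi(y)=\sum_{k+l<K}g^k\ep^lB_{k,l}(\ep y)+O\big((g+\ep+1/d)^K\big).
\end{equation}
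Each $B_{k,l}$ is linear in $f',f'',\dots$ and polynomial in $1/V'',V'',V''',\dots$, and $B_{0,0}=0$.

In case (E), we have $D(x_++x)=vH^+(x)+\sM_1(x)-\mathbf 1_{x<0}(vx+P(x))/2\kappa$ for $x\ge x_--x_+$. A Schwartz seminorm of $\vp(\cdot-u)$ grows polynomially in $u$. Hence, for $|u|\le(x_+-x_-)/2$,
\begin{equation}\label{eqn:edge}
\Phi(x_++u)=\sum_{k+l<K}g^k\ep^lA_{k,l}(u)+O\big((g+\ep)^K\br u^{C_K}\big),
\end{equation}
where we may assume $C_K\ge K$. Define
\[
E^+_{k,l}(u)=A_{k,l}(u)-\mathbf 1_{u<0}\sum_{j\le l}B_{k,l-j}^{(j)}(b)\frac{u^j}{j!}.
\]

\begin{lma}\label{lma:decay}
The function $E^+_{k,l}$ vanishes for $u>R+1$ and is $O(|u|^{-\infty})$ as $u\to-\infty$. This holds uniformly for $\vp$ in bounded sets of smooth functions supported in $[-1,1]$, with no condition on $\int\vp$.
\end{lma}

\begin{proof}
Let $u\le-1$ and $K'\ge K>k+l$. We compare \eqref{eqn:edge} with \eqref{eqn:bulk} at order $K'$:
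\[
\sum_{k+l<K}g^k\ep^lE^+_{k,l}(u)=O\big((g+\ep)^K|u|^{C_K}+|u|^{-K'}\big).
\]
Take an integer $n\ge C|u|$, and let $L=jn$ and $N=ijn^2$ with $1\le i,j\le K$. Then $(g,\ep)=n^{-1}(1/i,1/j)$, and our estimates apply with $\theta=1/3$. A polynomial of degree less than $K$ is determined by its values on this grid. Therefore
\[
|E^+_{k,l}(u)|\le C\big(n^{-1}|u|^{C_K}+n^K|u|^{-K'}\big).
\]
Given $M$, we take $n=\lceil|u|^{C_K+M}\rceil$ and then $K'$ large, and get $O(|u|^{-M})$. For fixed $u>R+1$, the left side of \eqref{eqn:edge} is $O(N^{-\infty})$. The same grid with $n\to\infty$ gives $A_{k,l}(u)=0$.
\end{proof}

This grid also shows that the coefficients of our expansions in $g$ and $\ep$ are unique. In particular, they do not depend on the choice of $R$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Lemma \ref{lma:regular} we may assume that $V$ is regular. Define $E^-_{k,l}$ at the left edge by reflection. Given $K$, choose $0<\eta<\theta/2$ with $\eta(C_K+1)\le1$. We use the edge expansions within distance $N^\eta$ of $x_\pm$. On the rest of $[x_-,x_+]$ we use \eqref{eqn:bulk} at a much higher order. By Lemma \ref{lma:decay}, $\int\Phi$ equals
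\[
\sum_{k+l<K}g^k\ep^l\Big(L\int_a^bB_{k,l}\,d\la+\int_\bR(E^+_{k,l}+E^-_{k,l})\,du\Big)+O\big(N(g+\ep)^K\big).
\]
By \eqref{eqn:Phi} the expansion holds, and for $(k,l)\neq(0,0)$
\begin{equation}\label{eqn:m}
m_{k,l}(f)=-\int_a^bB_{k,l-1}\,d\la-\int_\bR(E^+_{k,l-2}+E^-_{k,l-2})\,du .
\end{equation}
Terms with a negative index are zero. The function $E^+_{k,l}$ is a finite sum of fixed functions of $u$, multiplied by distinct monomials in the jets of $f'$ and $V''$ at $b$, with negative powers of $V''(b)$ allowed. These jets range over an open set, so each of the fixed functions is integrable. This gives the stated form of $m_{k,l}$.
\end{proof}

\subsection{The quadratic potential}
Let $V_0=\la^2/2$. For this potential put $S(N,L)=N^{-1}\bE\sum_i\la_i^2/2$, and let $m^0_{k,l}$ be the coefficients of its expansion.

\begin{lma}\label{lma:gauss1}
We have $m^0_{k,l}=0$ for $l>3$. Moreover $m^0_{0,1}=0$ and $m^0_{1,2}=1-\beta$.
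\end{lma}

\begin{proof}
Here $P=0$ and $f'$ is linear, so $B_{k,l}$ and $E^\pm_{k,l}$ vanish for $l>1$. The first two claims follow from \eqref{eqn:m} and $B_{0,0}=0$. By \eqref{eqn:recursion},
\[
\br{\sM_1^{1,0},\cA_0\psi}=(1-\beta)\br{H^0,\psi''}.
\]
In the bulk the right side vanishes, so $B_{1,l}=0$. Let $T=\sM_1^{1,0}$ at the edge. Since $f'(b)=\kappa$, we have $E^+_{1,0}(u)=\kappa\br{T,\vp(\cdot-u)}$. By Lemma \ref{lma:decay}, the formula $\br{T,h}=\int\br{T,\vp(\cdot-u)h}\,du$ extends $T$ continuously to the space $C_b^\infty$ of functions which are bounded with all derivatives. By \eqref{eqn:m} and symmetry, $m^0_{1,2}=-2\kappa\br{T,1}$.

Take $\psi(x)=\chi(x/t)$, where $\chi\in C^\infty_c$ equals $1$ near $0$, and let $t\to\infty$. By \eqref{eqn:A}, $\cA_0\psi-\psi\to0$ in $C_b^\infty$. Hence $\br{T,\cA_0\psi}\to\br{T,1}$. Since $H^+-\min(x,0)/2\kappa$ is bounded, $\br{H^+,\psi''}\to-1/2\kappa$. Thus $m^0_{1,2}=1-\beta$.
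\end{proof}

\begin{lma}\label{lma:gauss2}
There are bounded measurable functions $S_k$ on $[1,\infty)$ such that
\[
S(N,L)=\sum_{k<K}g^kS_k(L)+O(g^K)
\]
uniformly for $1\le L\le N^{1-\theta}$. They satisfy $S_k(L)=\sum_{l\le3}m^0_{k,l}L^{-l}+O(L^{-\infty})$.
\end{lma}

\begin{proof}
We have $S(N,L)=\frac12\ep^3\int x^2dH^L-\ep^3\int x\,(\bE\bH-H^L)\,dx$. Up to $O(N^{-\infty})$, a partition of unity splits the last integral into $O(L)$ pieces of bounded length. Case (F) of Proposition \ref{prop:local}, applied to each piece, gives the expansion. By induction on $k$, each $S_k$ is a pointwise limit of measurable functions.

Now fix $A\ge2$ and $K>k$, and take $N=i\lceil L^A\rceil$ with $1\le i\le K$. The expansion of Section \ref{sec:matching} also applies, with $\theta=1/(A+1)$. So
\[
\sum_{k<K}g^k\Big(S_k(L)-\sum_{l\le3}m^0_{k,l}L^{-l}\Big)=O(g^K)
\]
at these $K$ values of $g$. Each bracket is therefore $O(g)=O(L^{1-A})$, and $A$ is arbitrary.
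\end{proof}

\section{Expansion of the rescaled partition function}\label{sec:rescaled}

\subsection{From Mehta's integral to $L=1$}

\begin{lma}\label{lma:L1}
There are constants $a_k$ such that
\[
\log Z_{N,1}[V_0]\sim\beta N\log N+\frac{3+\beta+\beta^{-1}}{12}\log N+\sum_{k\ge0}a_kN^{2-k}.
\]
\end{lma}

\begin{proof}
For $0<s\le1$ let $w_s(u)=w(su)-2\beta\log s$, and let $Y(s)$ be the integral $Z_{N,1}[V_0]$ for the kernel $w_s$. As $s\to0$, the kernel $w_s$ tends to $2\beta\log|u|+w_*$ for a constant $w_*$. Mehta's integral \cite{FW} gives
\[
Y(0)=e^{w_*\binom N2}(2\pi)^{N/2}N^{-\frac N2-\beta\binom N2}\prod_{j=1}^N\frac{\Gamma(1+j\beta)}{\Gamma(1+\beta)}.
\]
By the formulas of Stirling and Euler--Maclaurin, $\log Y(0)$ has an expansion of the stated form. Moreover
\begin{equation}\label{eqn:ds}
\partial_s\log Y=\frac{N^2}2\,\bE\iint(x-y)\,r(s(x-y))\,d\mu(x)\,d\mu(y).
\end{equation}
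It remains to expand this expectation in $g=1/N$, uniformly in $s$.

We have $|w_s'(u)-2\beta/u|\le\sup|r|$. By \eqref{eqn:hermite} with $n=N$, the ground state for $w_s$ lies in an interval $[-R_1,R_1]$ independent of $s$ and $N$. Let $0\le\chi\le1$ be an even cutoff function which equals $1$ on $[-2R_1-2,2R_1+2]$. Let $\widetilde w_s$ agree with $w_s$ on that interval and satisfy $\widetilde w_s''=\chi w_s''$. Since $c\le uw_s'(u)\le C(1+u)$ for $u>0$, the $\widetilde w_s$ are kernels with uniform bounds and $c\le\widetilde w_s'(+\infty)\le C$.

The kernels $w_s$ and $\widetilde w_s$ have the same ground state, and the two densities are proportional on the event $\Delta\le1$. The constants in Lemma \ref{lma:rigid} do not depend on the kernel. So, up to $O(N^{-\infty})$, we may compute \eqref{eqn:ds} in the ensemble of $\widetilde w_s$ and cut off the integrand. The expectation becomes $\bE\br{\bH\otimes\bH,h_s}$, where $h_s$ is bounded in $C_c^\infty(\bR^2)$. Case (F) of Proposition \ref{prop:local}, with $n=1,2$, gives the uniform expansion. We integrate it over $s$.
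\end{proof}

\subsection{From $L=1$ to large $L$}
In the variables $x_i=L\la_i$, only the potential depends on $L$. Therefore
\begin{equation}\label{eqn:dL}
\partial_L\log\big(L^NZ_{N,L}[V]\big)=N\,\bE\sum_i\big(\la_iV'(\la_i)-V(\la_i)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rescaled}]
First let $V=V_0$. By \eqref{eqn:dL} and Lemma \ref{lma:gauss2},
\[
\log\big(L^NZ_{N,L}[V_0]\big)-\log Z_{N,1}[V_0]=\sum_{k<K}N^{2-k}\int_1^Lt^kS_k(t)\,dt+O(N^3g^K),
\]
and
\[
\int_1^Lt^kS_k(t)\,dt=\mathrm{const}+m^0_{k,k+1}\log L+\sum_{l\le3,\ l\ne k+1}\frac{m^0_{k,l}\,L^{k+1-l}}{k+1-l}+O(L^{-\infty}).
\]
By Lemma \ref{lma:gauss1}, the logarithms add up to $((1-\beta)N+\gamma)\log L$ with $\gamma=m^0_{2,3}$. Since $N^{2-k}L^{k+1-l}=g^{k-2}L^{3-l}$, Lemma \ref{lma:L1} gives the expansion for $V_0$.

For the general case we may assume that $V$ is regular, by Lemma \ref{lma:regular}. The potentials $V_t=(1-t)V_0+tV$ are regular with uniform bounds, and
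\[
\partial_t\log Z_{N,L}[V_t]=-NL\,\bE\sum_i(V-V_0)(\la_i).
\]
Integrating the expansion of Section \ref{sec:matching} over $t$, we get the result with
\begin{equation}\label{eqn:c}
c_{k,l}[V]=c_{k,l}[V_0]-\int_0^1m^{V_t}_{k,l}(V-V_0)\,dt .
\end{equation}
Finally, we integrate \eqref{eqn:dL} from $L$ to $2L$ and compare coefficients. For $l\neq k+1$ this gives $(k+1-l)c_{k,l}[V]=m_{k,l}(\la V'-V)$.
\end{proof}

By \eqref{eqn:c} and the form of $m_{k,l}$, the coefficients $c_{k,l}[V]$ are smooth along any smooth finite-dimensional family of admissible potentials.

\section{Expansion for a fixed potential}\label{sec:fixed}

\subsection{Monotonicity of the insertion ratio}
For a continuous $W$ of superlinear growth, define
\[
\cR_N[W]=\frac{\fz_{N+1}[W-\kappa y]}{\fz_N[W]}.
\]
The linear term cancels the force that a new particle on the far right exerts on the others.

We use the FKG inequality in the following form \cite{KR}. If a probability density $\pi$ on $\bR^N$ satisfies $\pi(y\vee y')\pi(y\wedge y')\ge\pi(y)\pi(y')$, then $\bE[XY]\ge\bE X\,\bE Y$ for all nonnegative $X,Y$ which are nonincreasing in each coordinate.

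\begin{lma}\label{lma:FKG}
Let $W_1,W_2$ be continuous of superlinear growth. Suppose that $f=W_2-W_1$ is nondecreasing and vanishes near $+\infty$. Then $\cR_N[W_1]\le\cR_N[W_2]$.
\end{lma}

\begin{proof}
Let $\bE_N$ and $\bE_{N+1}$ refer to the ordered particles in $\fz_N[W_1]$ and $\fz_{N+1}[W_1-\kappa y]$. Each factor $\mathbf 1_{y_j>y_i}e^{w(y_j-y_i)}$ is a log-concave function of $y_j-y_i$. Hence it satisfies the lattice condition, and so does the density of $\bE_N$. Under $\bE_{N+1}$, the law of the lowest $N$ particles is that of $\bE_N$ reweighted by
\[
X(y)=\int e^{-W_1(t)+\kappa t}\prod_{j\le N}\mathbf 1_{t>y_j}\,e^{w(t-y_j)+\kappa y_j}\,dt .
\]
Since $w'\ge\kappa$ on $(0,\infty)$, the function $X$ is nonincreasing. So is $Y=\exp(-\sum_{j\le N}f(y_j))$. As $f\le0$, we get
\[
\frac{\cR_N[W_2]}{\cR_N[W_1]}=\frac{\bE_{N+1}[Ye^{-f(y_{N+1})}]}{\bE_NY}\ge\frac{\bE_N[XY]}{\bE_NX\,\bE_NY}\ge1.\qedhere
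\]
\end{proof}

\subsection{Expansion of the insertion ratio}

\begin{prop}\label{prop:ratio}
Let $W$ be as in Theorem \ref{thm:fixed} and let $h\in\bR$. Then
\[
\log\cR_N[W+hy]\sim(\alpha+\beta-\alpha\beta)\log N+\sum_{s\in\Lambda}\varrho_sN^{s-1},
\]
where the $\varrho_s$ depend only on $w$, $q$, $h$ and the Taylor series of $t_\pm$ at $0$.
\end{prop}

\begin{proof}
Let $L=N^\alpha$, so that $NL=L^q$. Put $V_N(\la)=(W(L\la)+hL\la)/NL$, and $V_\infty(\la)=t_\pm(0)|\la|^q$ for $\pm\la\ge0$. Then
\begin{equation}\label{eqn:VN}
|V_N'(\la)-V_\infty'(\la)|\le C\ep\br\la^{q-2}.
\end{equation}
Define $b>0$ by $V_\infty'(b)=\kappa$. For $\la\ge b/8$ and large $N$, we have $V_N(\la)=\la^qt_+(\ep/\la)+h\la\nu$, where $\nu=1/N$. This expression is smooth in the independent variables $\la,\ep,\nu$, up to $\ep=\nu=0$.

\emph{Step 1: two convex comparison potentials.} Choose smooth functions $F_1,F_2$ with positive derivatives such that
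\begin{itemize}
\item $F_1=F_2=V_\infty'$ on $[b/2,\infty)$, and $F_1<V_\infty'<F_2$ on $(-\infty,b/2)$;
\item $F_1=2V_\infty'$ and $F_2=V_\infty'/2$ near $-\infty$.
\end{itemize}
Let $0\le\chi\le1$ be smooth, equal to $0$ for $\la\le b/8$ and to $1$ for $\la\ge b/4$. For $i=1,2$ define $V^i$ by
\[
(V^i)'=F_i+\chi\,(V_N'-V_\infty'),\qquad V^i=V_N\ \text{ on }[b/2,\infty).
\]
For large $N$ these potentials are admissible with uniform bounds, and they depend smoothly on $(\ep,\nu)$. Moreover $(V^1)'\le V_N'\le(V^2)'$. This is clear for $\la\ge b/4$. For $\la\le b/4$ it follows from \eqref{eqn:VN}, because $|F_i-V_\infty'|\ge c\br\la^{q-1}$ there. Let $W_i(y)=NL\,V^i(y/L)$. Lemma \ref{lma:FKG} gives
\begin{equation}\label{eqn:sandwich}
\cR_N[W_1]\le\cR_N[W+hy]\le\cR_N[W_2].
\end{equation}

\emph{Step 2: expansion of the two bounds.} We have
\[
\cR_N[W_i]=L\,Z_{N+1,L}\Big[\frac{V^i-\nu\kappa\la}{1+\nu}\Big]\Big/Z_{N,L}[V^i].
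\]
We apply Theorem \ref{thm:rescaled} to both integrals. The factor $L$ and the logarithmic terms contribute $(1-\beta)\log L+\beta\log N$ plus a power series in $\nu$. The term of index $(k,l)$ contributes
\[
g^{k-2}L^{3-l}\Big((1+\nu)^{2-k}c_{k,l}\Big[\frac{V^i-\nu\kappa\la}{1+\nu}\Big]-c_{k,l}[V^i]\Big).
\]
The bracket is a smooth function of $(\ep,\nu)$ which vanishes at $\nu=0$. Since $\nu=g\ep$, Taylor's formula gives an expansion of the stated form for $\log\cR_N[W_i]$.

\emph{Step 3: the two bounds agree.} By Lemma \ref{lma:regular}, we may replace $V^1,V^2$ by regular potentials which still coincide on $[b/2,\infty)$. Let $f=V^2-V^1$, and let $W_t=W_1+(t-1)(W_2-W_1)$ for $1\le t\le2$. Then
\[
\partial_t\log\cR_N[W_t]=-NL\Big(\bE_{N+1}\sum_jf(\ep y_j)-\bE_N\sum_jf(\ep y_j)\Big).
\]
We describe both ensembles with the same $g$ and $\ep$. The ensemble with $N$ particles has potential $U=gW_t$ and total mass $L$. The one with $N+1$ particles has potential $U-\kappa gx$ and total mass $L+g$. The bounds of Section \ref{sec:gas} hold for it, with $L+g$ in place of $L$. The two ensembles have the same $U''$, hence the same $v$ and $P$ at every center. They also have the same left endpoint, because $U'(x_-)-\kappa g=-\kappa(L+g)$.

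So at each bulk point of the support of $f(\ep\,\cdot)$, and at the left edge, the two ensembles satisfy the same recursion \eqref{eqn:recursion}. In Section \ref{sec:matching} they have the same leading term, the same $B_{k,l}$ and the same $E^-_{k,l}$. The right edges do not contribute, since $f$ vanishes near them. Hence $\partial_t\log\cR_N[W_t]=O(N^{-\infty})$, uniformly in $t$. Together with \eqref{eqn:sandwich} and Step 2, this proves the proposition.
\end{proof}

\subsection{Summation over $N$}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $\check W(y)=W(-y)$. By reflection,
\[
\frac{\fz_{N+2}[W]}{\fz_N[W]}=\cR_N[W]\;\cR_{N+1}[\check W+\kappa y].
\]
The set $\Lambda$ is stable under $s\mapsto s-1$, and has finitely many elements above any bound. So Proposition \ref{prop:ratio} gives
\[
\log\fz_{N+2}[W]-\log\fz_N[W]\sim2(\alpha+\beta-\alpha\beta)\log N+\sum_{s\in\Lambda}\varrho_s'N^{s-1}.
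\]
Under $N\mapsto N+2$, the increments of $N\log N$, $\log N$ and $N^s$ begin with $2\log N$, $2N^{-1}$ and $2sN^{s-1}$. We can therefore determine $C_s$ and $C_{\log}$, in order of decreasing exponent, so that the formal series
\[
\Sigma(N)=(\alpha+\beta-\alpha\beta)N\log N+C_{\log}\log N+\sum_{s\in\Lambda\setminus\{0\}}C_sN^s
\]
has the same increment. These constants depend only on the $\varrho_s'$.

For $M>0$ let $\Sigma_M$ be the truncation of $\Sigma$ to $s>-M$. The increments of $\log\fz_N[W]-\Sigma_M(N)$ are $O(N^{-M-1})$. Hence this sequence converges along each parity class, with error $O(N^{-M})$. The two limits do not depend on $M$, and we call them $C^{(0)}$ and $C^{(1)}$.
\end{proof}

\end{document}
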